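# Bounded Navier–Stokes flows and their global relaxed Euler approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which compressible Navier–Stokes flows in $\mathbb R^d$, $d\ge2$, are approximated for all time by uniformly bounded smooth solutions of the Euler system with Maxwell stress relaxation. For data of any size in $H^s$, $s>d/2+1$, they are exactly the flows whose density, inverse density and velocity are bounded. For $d=2,3$ and the usual pressure laws, they are the global flows with bounded density. No decay, integrability or additional regularity is assumed, and the admissible neighborhood of the data does not shrink with the relaxation time $\varepsilon$. The convergence is uniform in time in $H^s$. With a loss of two derivatives it has order $\varepsilon$, and this order cannot be improved for any nonconstant flow. For integrable data we obtain the optimal decay rate of every derivative of the density and velocity errors up to order $s$.

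**Keywords:** Relaxed compressible Euler system; compressible Navier–Stokes equations; large solutions; conditional regularity; sharp convergence and decay rates.

# 1 Introduction and main results

In a Maxwell fluid, the viscous stress needs a time $\varepsilon>0$ to reach its Newtonian value. For barotropic flow in $\mathbb R^d$, $d\ge2$, this leads to the relaxed Euler system
$$
\begin{aligned}
\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)&=0,\\
\partial_t(\rho^\varepsilon u^\varepsilon)+\operatorname{div}(\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon)+\nabla p(\rho^\varepsilon)&=-\operatorname{div}\pi^\varepsilon,\\
\varepsilon\partial_t\pi^\varepsilon+\pi^\varepsilon&=-\mathbb Su^\varepsilon.
\end{aligned}\tag{1.1}
$$
The unknowns are the density, the velocity and the symmetric stress tensor, with far-field state $(1,0,0)$. The pressure is smooth with $p'>0$ on $(0,\infty)$, and
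$$\mathbb Su=\nu\big(\nabla u+\nabla u^T-\tfrac2d(\operatorname{div}u)I_d\big)+\lambda(\operatorname{div}u)I_d,\qquad \nu,\lambda>0.$$
For $\varepsilon=0$ we recover the Navier–Stokes equations
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla p(\rho)=Lu,\tag{1.2}$$
with stress $\pi=-\mathbb Su$. Here $L=\nu\Delta+\mu\nabla\operatorname{div}$ and $\mu=\nu+\lambda-2\nu/d>0$.

The limit $\varepsilon\to0$ was justified on finite time intervals by Yong [21], Hu and Racke [11] and Peng [16]. Peng also proved global convergence near equilibrium. Estimates uniform in the relaxation time have been obtained for related models with small data [4, 6] and at the linearized level [5].

Chen, Wang, Zhang and Zhao [3] recently treated large backgrounds. They take $(\rho_0-1,u_0)\in H^{s_1}\cap L^1$ with $s_1\ge2s+[d/2]+9$ and $s_1>d+[d/2]+11$. They assume that the solution of (1.2) is global, that
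$$0<\underline\rho\le\rho(t,x)\le\bar\rho,\qquad |u(t,x)|\le\bar u,\tag{H$_1$}$$
and that its derivatives decay in $L^q$, $2\le q\le\infty$, at the rates of the heat kernel. We call this last hypothesis (H$_2$), as they do. For initial errors of order $\varepsilon^\alpha$ in $H^s$, $0<\alpha\le1$, they obtain global solutions of (1.1) with error $O(\varepsilon^\alpha)$.

The decay of large solutions of (1.2) has been studied separately. In $\mathbb R^3$, He, Huang and Wang [8] proved decay and stability when the density is uniformly bounded in a Hölder space, the data lie in some $L^q$ with $q<2$, and the viscosities satisfy a restriction. On $\mathbb T^3$, Wu, Yao and Zhang [20] needed only an upper bound on the density.

We show that (H$_1$) alone is both sufficient and necessary. Write
$$U^\varepsilon=(\rho^\varepsilon-1,u^\varepsilon),\quad V^\varepsilon=(U^\varepsilon,\pi^\varepsilon),\quad U=(\rho-1,u),\quad V=(U,\pi),$$
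$$Y=(z,w)=U^\varepsilon-U,\qquad \chi=\pi^\varepsilon-\pi,\qquad Z=(Y,\chi).$$
A subscript $0$ denotes initial values, and $\|\cdot\|$, $\|\cdot\|_m$ are the norms of $L^2$, $H^m$. For any such pair $Z$, on the time interval under consideration, set
$$\|Z\|_{X^m}^2=\sup_t\big(\|Y\|_m^2+\varepsilon\|\chi\|_m^2\big)+\int\big(\|\nabla Y\|_{m-1}^2+\|\chi\|_m^2\big)dt.$$
For solutions of (1.2) we take $\varepsilon=0$ in this norm.

**Theorem 1.1.** *Let $d\ge2$, let $s>d/2+1$ be an integer, and let $U_0\in H^s$ with $\inf\rho_0>0$. Let $V$ be the maximal solution of (1.2), defined on $[0,T_*)$. The following are equivalent.*

*(a) The bounds (H$_1$) hold on $[0,T_*)\times\mathbb R^d$.*

*(b) $T_*=\infty$, $\inf\rho>0$ and $\|V\|_{X^s}<\infty$.*

*(c) For every $R>0$ there are $\delta_0,\varepsilon_0,M>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and*
$$\|(U_0^\varepsilon,\sqrt\varepsilon\,\pi_0^\varepsilon)\|_s\le R,\qquad \|U_0^\varepsilon-U_0\|\le\delta_0,\tag{1.3}$$
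*then (1.1) has a unique solution $V^\varepsilon\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$, and $\rho^\varepsilon\ge1/M$, $\|V^\varepsilon\|_{X^s}\le M$.*

*(d) Along some sequence $\varepsilon\to0$, the maximal solutions of (1.1) with data $(\rho_0,u_0,0)$ satisfy (H$_1$) with constants independent of $\varepsilon$.*

*If $d\in\{2,3\}$ and $p\in C^1([0,\infty))$, these conditions are also equivalent to*

*(e) $T_*=\infty$ and $\sup_{t,x}\rho<\infty$.*

*Moreover, $U(t)$ in (b) and $V^\varepsilon(t)$ in (c) tend to zero in $H^s$ as $t\to\infty$.*

The next theorem measures the error. Let $\tilde\chi=\chi-e^{-t/\varepsilon}\chi_0$.

**Theorem 1.2.** *Assume (a), fix $R$, and consider the solutions in (c).*

*(i) If $\|(Y_0,\sqrt\varepsilon\,\pi_0^\varepsilon)\|_s\to0$ as $\varepsilon\to0$, then $\sup_{t\ge0}\|Y(t)\|_s+\|\chi\|_{L^2(0,\infty;H^s)}\to0$.*

*(ii) If $1\le m\le s$ and $U_0\in H^{m+2}$, then*
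$$\|(Y,\tilde\chi)\|_{X^m}+\sup_{t\ge0}\|\tilde\chi(t)\|_{m-1}\lesssim\|Y_0\|_m+\varepsilon+\min\big\{\sqrt\varepsilon\|\chi_0\|_m,\ \varepsilon\|\chi_0\|_{m+1}\big\}.\tag{1.4}$$

*(iii) If $U_0\ne0$, there is $c>0$ such that $\sup_{t\ge0}\|Y(t)\|\ge c\varepsilon$ for all small $\varepsilon$ and all data satisfying (1.3).*

*Remark* 1.1. Theorem 1.1 of [3] follows from (c) and the case $m=s$ of (1.4). The hypotheses (H$_2$) and $U_0\in L^1$ are removed, and $s_1=s+2$ suffices. Condition (1.3) includes the endpoint $\alpha=0$, with smallness required only in $L^2$ and not for the stress. An initial stress error of order one in $H^{m+1}$ costs $O(\varepsilon)$, whereas [3] gives $O(\sqrt\varepsilon)$. Remark 3.1 shows that the loss of two derivatives is sharp.

*Remark* 1.2. For $p=A\rho^\gamma$, $\gamma\ge1$, and $d\le3$, the only hypothesis is that the flow is global with bounded density. This covers, for instance, the $H^3$ flows without vacuum among the solutions with large oscillations constructed in [12]. We do not decide whether a global smooth flow with unbounded density exists. For such a flow (c) would be false.

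For the large-time behavior, put $\langle t\rangle=1+t$, $n_0=\rho_0^\varepsilon u_0^\varepsilon-\rho_0u_0$ and
$$\mathfrak e=\|(Y_0,\sqrt\varepsilon\chi_0)\|_s+\|(1+|x|)(z_0,n_0)\|_{L^1}+\varepsilon\|\chi_0\|_{L^1}.$$

**Theorem 1.3.** *Assume (a), $U_0\in H^{s+2}\cap L^1$ and $\int(z_0,n_0)\,dx=0$. There is $\varepsilon_1>0$ such that, if $\mathfrak e+\varepsilon\le\varepsilon_1$, then for all $t\ge0$*
$$\|D^kU(t)\|\lesssim\langle t\rangle^{-\frac{d+2k}4},\qquad 0\le k\le s+2,\tag{1.5}$$
$$\|D^kY(t)\|\lesssim(\mathfrak e+\varepsilon)\langle t\rangle^{-\frac{d+2k+2}4},\qquad 0\le k\le s,\tag{1.6}$$
$$\|D^k\tilde\chi(t)\|\lesssim(\mathfrak e+\varepsilon)\langle t\rangle^{-\frac{d+2k+4}4},\qquad 0\le k\le s-1.\tag{1.7}$$
*With $\mathbf m=\int(\rho_0-1,\rho_0u_0)\,dx$ and a constant $c=c(d,s,\nu,\lambda,p'(1))>0$, we also have*
$$\liminf_{t\to\infty}t^{\frac{d+2k+2}4}\|D^kY(t)\|\ge c\,\varepsilon|\mathbf m|,\qquad 0\le k\le s.\tag{1.8}$$

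*Remark* 1.3. By (1.5) and interpolation, (H$_2$) is a consequence of the other assumptions of [3]. Theorem 1.2 of [3] requires $s\ge[d/2]+4$ and gives the rate in (1.6) only for $k\le[d/2]+1$. If $\mathbf m\neq0$ and $\mathfrak e\lesssim\varepsilon$, then (1.8) shows that (1.6) is optimal in both $\varepsilon$ and $t$ for the nonlinear problem.

We now describe the proofs. The main step is (a)$\Rightarrow$(b). We use an effective velocity as in [9, 18, 7]. It solves a parabolic Lamé system whose coefficient $\rho$ is known only to be bounded. Because $\rho$ is transported by a bounded field, it becomes independent of time at small parabolic scales. A compactness argument in the style of [1] then gives a $C^{1,1/2}$ bound in every dimension.

Next we follow the modulus of continuity of $\rho$ along particle paths. As in Vishik's estimate [19], its Dini norm depends only linearly on $\int\|\nabla u\|_{L^\infty}$. The damping by the pressure turns this into a linear Volterra inequality whose kernel becomes small for large times. This replaces the Hölder hypothesis of [8].

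For (1.1) we use a symmetrizer and cross terms as in [13, 16, 3], with derivatives weighted by a length scale $\ell$. The choice $\ell=1$ gives stability and the convergence rate. The choice $\ell\sim\sqrt t$, combined with Fourier splitting [17], gives the decay of all derivatives at once.

Sections 2, 3 and 4 prove Theorems 1.1, 1.2 and 1.3. Appendix A contains calculus inequalities and the estimate for the Lamé system.

**Notations.** We set $\bar\mu=\nu+\mu$, $h'(\rho)=p'(\rho)/\rho$, and define $H$ by $H''=h'$, $H(1)=H'(1)=0$. The symbol $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, and $D^kf$ collects the derivatives of order $k$. For $\ell\ge1$,
$$\|f\|_{m,\ell}^2=\sum_{k\le m}\ell^{2k}\|D^kf\|^2,$$
$$E_m(Z)=\|Y\|_{m,\ell}^2+\varepsilon\|\chi\|_{m,\ell}^2,\qquad \mathcal D_m(Z)=\|\nabla Y\|_{m-1,\ell}^2+\|\chi\|_{m,\ell}^2.$$
Unless stated otherwise, $\ell=1$. Constants may depend on the background and on $R$, but not on $t$, $\ell$ or $\varepsilon\in[0,1]$. When $\varepsilon=0$, $V^\varepsilon$ denotes a second solution of (1.2), and terms with a factor $\varepsilon$ are absent.

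# 2 Proof of Theorem 1.1: Global Well-Posedness

We use the classical local theory [13, 14, 15]. For fixed $\varepsilon\ge0$ and $H^s$ data with density bounded below, there is a unique local solution with $(U^\varepsilon,\sqrt\varepsilon\pi^\varepsilon)\in C_tH^s$ and $\pi^\varepsilon\in L^2_tH^s$. It continues as long as $E_s(V^\varepsilon)$ and $1/\rho^\varepsilon$ stay bounded. Energy identities at the top order are justified by Friedrichs mollification.

The theorem rests on three propositions.

**Proposition 2.1.** *Let $0<T\le\infty$, and let $V$ solve (1.2) on $[0,T)$ with $\inf\rho>0$ and $\|V\|_{X^s}<\infty$. Then (c) holds on $[0,T)$, also for $\varepsilon=0$. Moreover, $\sup_{[0,T)}\|Y\|_{L^\infty}\to0$ as $\varepsilon+\|Y_0\|\to0$.*

**Proposition 2.2.** *Condition (a) implies (b).*

**Proposition 2.3.** *If $d\in\{2,3\}$ and $p\in C^1([0,\infty))$, then (e) implies (a).*

*Proof of Theorem 1.1.* The propositions give (a)$\Rightarrow$(b)$\Rightarrow$(c) and (e)$\Rightarrow$(a). Sobolev embedding gives (c)$\Rightarrow$(d) and (b)$\Rightarrow$(e). Assume (d). For each $T<T_*$, Proposition 2.1 shows that $U^\varepsilon\to U$ uniformly on $[0,T)\times\mathbb R^d$. Hence $U$ inherits the bounds in (d), which do not depend on $T$, and (a) follows. The last assertion is Lemma 4.1 below. □

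We begin with the energy estimates. Given a solution $V^\varepsilon$, put $D_t=\partial_t+u^\varepsilon\cdot\nabla$ and consider the linear system
$$
\begin{aligned}
D_tz+\rho^\varepsilon\operatorname{div}w&=f_1,\\
D_tw+h'(\rho^\varepsilon)\nabla z+\operatorname{div}\chi/\rho^\varepsilon&=f_2,\\
\varepsilon\chi_t+\chi+\mathbb Sw&=f_3.
\end{aligned}\tag{2.1}
$$
Write $f=(f_1,f_2)$. The derivative $\partial^\beta Z$ solves (2.1) with sources $f^\beta=\partial^\beta f-\mathcal K^\beta$ and $\partial^\beta f_3$. Here $\mathcal K^\beta$ is a sum of commutators $[\partial^\beta,\Phi(U^\varepsilon)]\partial_iZ$ with smooth functions $\Phi$.

Let $\mathbb M$ be the positive definite map on symmetric matrices for which $\mathbb M\mathbb Sw=\frac12(\nabla w+\nabla w^T)$. Define
$$e(Z)=\frac12\int\big(h'(\rho^\varepsilon)z^2+\rho^\varepsilon|w|^2+\varepsilon\mathbb M\chi:\chi\big)dx,\qquad j(Z)=\varepsilon\langle\chi,\nabla w\rangle+\eta_0\langle w,\nabla z\rangle,$$
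$$\mathcal F_m=\sum_{|\beta|\le m}\ell^{2|\beta|}e(\partial^\beta Z)+\eta\sum_{|\beta|<m}\ell^{2|\beta|}j(\partial^\beta Z).$$

**Lemma 2.4.** *Suppose that $K^{-1}\le\rho^\varepsilon\le K$, $|u^\varepsilon|\le K$, and that $\ell$ is constant. For a suitable $\eta_0(K)$ and all small $\eta>0$, we have $\mathcal F_m\sim E_m(Z)$ and*
$$
\begin{aligned}
\mathcal F_m'+c\|\chi\|_{m,\ell}^2+c\eta\|\nabla Y\|_{m-1,\ell}^2\le{}& C\sum_{|\beta|\le m}\ell^{2|\beta|}\int\big(|f^\beta|+|\nabla U^\varepsilon||\partial^\beta Y|\big)|\partial^\beta Y|\,dx\\
&+C\eta\sum_{|\beta|<m}\ell^{2|\beta|}\|f^\beta\|^2+C\|f_3\|_{m,\ell}^2,
\end{aligned}\tag{2.2}
$$
*with $c,C$ depending only on $K$ and $m$.*

*Proof.* We drop the superscript $\varepsilon$ on the coefficients. The continuity equation and (2.1) give
$$
\begin{aligned}
e(Z)'+\langle\mathbb M\chi,\chi\rangle={}&\langle h'f_1,z\rangle+\langle\rho f_2,w\rangle+\langle\mathbb Mf_3,\chi\rangle\\
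&+\int\Big(zw\cdot\nabla p'(\rho)+\tfrac12(h'-\rho h'')z^2\operatorname{div}u\Big)dx.
\end{aligned}
$$
We also have
$$\varepsilon\langle\chi,\nabla w\rangle'+\langle\mathbb Sw,\nabla w\rangle=\langle f_3-\chi,\nabla w\rangle-\varepsilon\langle\operatorname{div}\chi,w_t\rangle,$$
$$\langle w,\nabla z\rangle'+\langle h'\nabla z,\nabla z\rangle=\langle w_t+h'\nabla z,\nabla z\rangle-\langle\operatorname{div}w,z_t\rangle.$$
Here $\langle\mathbb Sw,\nabla w\rangle\ge\nu\|\nabla w\|^2$, while $\|z_t\|\lesssim\|\nabla Y\|+\|f\|$ and $\|w_t+h'\nabla z\|\lesssim\|\nabla(w,\chi)\|+\|f\|$. For small $\eta_0$, Young's inequality therefore yields
$$j(Z)'+c\|\nabla Y\|^2\le C\big(\|\chi\|_1^2+\|(f,f_3)\|^2\big).$$
Apply these estimates to $\partial^\beta Z$ and sum. Since $\ell\ge1$, the term $C\eta\|\chi\|_{m,\ell}^2$ is absorbed, and $\mathcal F_m\sim E_m(Z)$ for small $\eta$. □

The first consequence is an estimate whose constants involve only Lipschitz norms.

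**Lemma 2.5.** *Let $r\ge s$, $\rho^\varepsilon\ge1/K$ and $\|U^\varepsilon\|_{W^{1,\infty}}\le K$. For an $H^r$ solution there is a functional $\mathcal E\sim E_r(V^\varepsilon)$ such that*
$$\mathcal E'+c\,\mathcal D_r(V^\varepsilon)\le C\|\nabla V^\varepsilon\|_{L^\infty}^2\|\nabla U^\varepsilon\|_{r-1}^2,\tag{2.3}$$
*with constants depending only on $K$ and $r$.*

*Proof.* The solution $V^\varepsilon$ satisfies (2.1) with zero sources. In $\mathcal F_r$, replace $e(V^\varepsilon)$ by the equivalent physical energy
$$\int\Big(\tfrac12\rho^\varepsilon|u^\varepsilon|^2+H(\rho^\varepsilon)+\tfrac\varepsilon2\mathbb M\pi^\varepsilon:\pi^\varepsilon\Big)dx.$$
Its derivative is $-\langle\mathbb M\pi^\varepsilon,\pi^\varepsilon\rangle$, so the term $\beta=0$ disappears from the first sum in (2.2). By (A.1),
$$\|\mathcal K^\beta\|\lesssim\|\nabla V^\varepsilon\|_{L^\infty}\|\nabla U^\varepsilon\|_{r-1}+\|\nabla U^\varepsilon\|_{L^\infty}\|\pi^\varepsilon\|_r.$$
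Fix $\eta$ so small that $C\eta K^2\|\pi^\varepsilon\|_r^2$ is absorbed, and apply Young's inequality. □

We next compare two solutions.

**Lemma 2.6.** *Let $V^\varepsilon$ and $V$ solve (1.1) and (1.2), with $\rho^\varepsilon,\rho\ge1/M$ and $\|(U^\varepsilon,U)\|_{s,\ell}\le M$. Let $1\le m\le s$, and let $\ell=\ell(t)\ge1$ satisfy $0\le(\ell^2)'\le\delta$ with $\delta=\delta(M)$ small. Then $Z=V^\varepsilon-V$ satisfies*
$$
\begin{aligned}
\mathcal F_m'+c\,\mathcal D_m(Z)\le{}& C\big(\mathcal D_s(V^\varepsilon)+\mathcal D_s(V)\big)\mathcal F_m+C\varepsilon^2\ell^{-2}\mathcal D_{m+2}(V)\\
&+C\mathbf 1_{\{m=s\}}\mathcal D_{s+1}(V)\|Y\|_{s-1,\ell}^2,
\end{aligned}\tag{2.4}
$$
*with constants depending only on $M$.*

*Proof.* The difference solves (2.1) with $f_3=-\varepsilon\pi_t$, $f_1=-w\cdot\nabla\rho-z\operatorname{div}u$ and
$$f_2=-w\cdot\nabla u-\big(h'(\rho^\varepsilon)-h'(\rho)\big)\nabla\rho-\big(1/\rho^\varepsilon-1/\rho\big)\operatorname{div}\pi.$$
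Thus $f$ is a sum of terms $\Phi(U^\varepsilon,U)\,Y\,\nabla V$. Applying (A.1) to $u_t=-u\cdot\nabla u-h'\nabla\rho-\rho^{-1}\operatorname{div}\pi$ gives
$$\|D^k\pi_t\|\lesssim\|D^{k+2}V\|,\qquad k\ge0.\tag{2.5}$$
Hence $\|f_3\|_{m,\ell}^2\lesssim\varepsilon^2\ell^{-2}\mathcal D_{m+2}(V)$.

Abbreviate $E_m=E_m(Z)$, $\mathcal D_m=\mathcal D_m(Z)$, and put
$$B^2=\mathcal D_s(V^\varepsilon)+\mathcal D_s(V),\qquad \Sigma=BE_m^{1/2}+\mathbf 1_{\{m=s\}}\mathcal D_{s+1}(V)^{1/2}\|Y\|_{s-1,\ell}.$$
Since $\ell^{1-d/2}\le1$, the inequalities (A.2) give
$$\ell\|f\|_{m,\ell}+\ell\|\nabla U^\varepsilon\|_{L^\infty}\|Y\|_{m,\ell}\lesssim\Sigma,\qquad \ell^{|\beta|}\|\mathcal K^\beta\|\lesssim\|\nabla U^\varepsilon\|_{s-1,\ell}\|\nabla Z\|_{|\beta|-1,\ell}.$$
For $1\le|\beta|\le m$ we have $\ell^{|\beta|}\|\partial^\beta Y\|\le\min\{E_m^{1/2},\ell\,\mathcal D_m^{1/2}\}$. These indices therefore contribute at most $C\Sigma\mathcal D_m^{1/2}$ to the first sum in (2.2). The same bound holds for $\beta=0$, because
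$$\int\big(|\nabla V|+|\nabla U^\varepsilon|\big)|Y|^2dx\lesssim\|\nabla(V,U^\varepsilon)\|_{L^d}\|Y\|_{L^{2d/(d-1)}}^2\lesssim B\|Y\|\|\nabla Y\|.$$
For $|\beta|<m$ we have $\ell^{|\beta|}\|f^\beta\|\lesssim\Sigma+\|\chi\|_{m,\ell}$. Choosing $\eta$ small and using Young's inequality proves (2.4) for constant $\ell$. A variable $\ell$ affects only the terms with $|\beta|\ge1$. It adds at most $C\delta\mathcal D_m$, which is absorbed. □

Suppose now that $\ell=1$, that both densities are at least $1/M$, and that both $X^s$ norms are at most $M$. For a symmetric tensor $\Xi\in H^{m+1}$, set $Z_\Xi=(Y,\chi-e^{-t/\varepsilon}\Xi)$. We take $\Xi=0$ when $\varepsilon=0$. Then $Z_\Xi$ solves the same system as $Z$, with the extra source $-e^{-t/\varepsilon}\operatorname{div}\Xi/\rho^\varepsilon$ in the second equation. Since $\mathcal F_m$ is a positive quadratic form, this adds at most $Ce^{-t/\varepsilon}\|\Xi\|_{m+1}\mathcal F_m^{1/2}$ to (2.4). Gronwall's inequality gives
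$$
\begin{aligned}
\|Z_\Xi\|_{X^m}\le C(M)\Big(&\|Y_0\|_m+\sqrt\varepsilon\|\chi_0-\Xi\|_m+\varepsilon\|\Xi\|_{m+1}+\varepsilon\|V\|_{X^{m+2}}\\
&+\mathbf 1_{\{m=s\}}\|V\|_{X^{s+1}}\sup_t\|Y\|_{s-1}\Big).
\end{aligned}\tag{2.6}
$$

*Proof of Proposition 2.1.* Let $\underline\rho=\inf\rho$, and let $M$ be a large constant fixed below. Consider an interval $[0,T']\subset[0,T)$ on which $V^\varepsilon$ exists, $\rho^\varepsilon\ge\underline\rho/2$ and $\|V^\varepsilon\|_{X^s}\le M$.

Since $s\ge3$, we may use (2.6) with $m=1$ and $\Xi=\pi_0^\varepsilon$. Together with $\|Y_0\|_1\lesssim\|Y_0\|^{1-1/s}$, it gives
$$\|Z_\Xi\|_{X^1}\le C(M)\big(\|Y_0\|^{1-1/s}+\sqrt\varepsilon\big).$$
On the other hand, $Y$ is bounded in $L^\infty_tH^s$ and $\nabla Z_\Xi$ in $L^2_tH^{s-1}$ by $C(M)$. Interpolation and $s-1>d/2$ show that
$$\sup_t\|Y\|_{W^{1,\infty}}+\|\nabla Z_\Xi\|_{L^2_tL^\infty}\le C(M)\big(\|Y_0\|+\varepsilon\big)^\theta$$
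for some $\theta>0$. Choose $\delta_0,\varepsilon_0$ so that the right side is at most $\min\{1,\underline\rho/4\}$.

Then $\rho^\varepsilon\ge3\underline\rho/4$. The norm $\|U^\varepsilon\|_{W^{1,\infty}}$ is bounded independently of $M$, and
$$\|\nabla V^\varepsilon\|_{L^2_tL^\infty}\le1+C\|V\|_{X^s}+CR.$$
Lemma 2.5 and Gronwall's inequality give $\|V^\varepsilon\|_{X^s}\le M_0$, where $M_0$ depends only on $V$ and $R$. Fix $M>2(M_0+R+\|V\|_{X^s}+1/\underline\rho)$. The assumed bounds hold initially when $\delta_0$ is small, and we have strictly improved them. The continuation argument completes the proof. □

We turn to the Navier–Stokes solution. Define
$$P=p(\rho)-p(1),\qquad \phi=\bar\mu^{-1}(1-\Delta)^{-1}P,\qquad v=u+\nabla\phi,\qquad b=\log\rho.$$
From $\Delta\phi=\phi-P/\bar\mu$ and (1.2) we obtain
$$P_t=-\operatorname{div}(Pu)+(P-\rho p')\operatorname{div}u,\tag{2.7}$$
$$\rho v_t-Lv=F:=\rho\nabla\phi_t-\rho u\cdot\nabla u-\bar\mu\nabla\phi,\tag{2.8}$$
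$$b_t+u\cdot\nabla b+P/\bar\mu=g:=\phi-\operatorname{div}v.\tag{2.9}$$
Under (a), or under the assumptions of Proposition 2.3, the energy identity gives
$$\sup_t\big(\|\sqrt\rho\,u\|+\|\rho-1\|+\|P\|\big)+\int_0^{T_*}\|\nabla u\|^2dt<\infty.\tag{2.10}$$

**Lemma 2.7.** *Suppose that $T_*=\infty$, $\sup\rho<\infty$, $\sup_t\|u\|<\infty$, and that (2.10) holds. For any $t_n\to\infty$ and $x_n\in\mathbb R^d$, the translates $(v,\phi)(t_n+\cdot,x_n+\cdot)$ tend weakly to zero in $L^2((-1,0)\times\mathbb R^d)$.*

*Proof.* We have $\|u\|_{L^{2+4/d}}^{2+4/d}\lesssim\|u\|^{4/d}\|\nabla u\|^2$. Hence the translates of $u$ tend to zero in $L^{2+4/d}((-1,0)\times\mathbb R^d)$. By the momentum equation in conservative form, the translates of $\nabla P$ tend to zero in distributions. Any weak $L^2$ limit of the translates of $P$ is thus constant in $x$, and so vanishes. Finally, $(v,\phi)$ depends on $(u,P)$ through bounded Fourier multipliers. □

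Call a function on $[0,T_*)$ *evanescent* if it is bounded and, in case $T_*=\infty$, tends to zero at infinity.

**Lemma 2.8.** *Under (a), $\gamma_1(t)=\|(v,\phi)(t)\|_{C^{1,1/4}}$ is evanescent.*

*Proof.* Let $q=4d$. By (H$_1$) and (2.10), $u$ and $P$ are bounded in $L^2\cap L^\infty$. Hence $\phi$ is bounded in $H^2\cap W^{2,q}$, and $v$ is bounded in $L^2\cap L^\infty$. By (2.7) and (2.8),
$$\|\phi_t\|_{W^{1,q}}+\|F\|_{L^q}\lesssim1+\|\nabla v\|_{L^q}.$$
Let $N(T)=\sup_{[0,T]}\|\nabla v\|_{L^q}$, which is finite for $T<T_*$. Fix $r_0\le1$ with $r_0^2<T_*$. For $t\le r_0^2$ we use $H^{s-1}\subset C^{1/2}$, and for $t\ge r_0^2$ we use Lemma A.1. This gives
$$\sup_{[0,T]}\|\nabla v\|_{C^{1/2}}\le C(1+N(T)),$$
with $C$ independent of $T$.

The Littlewood–Paley blocks satisfy
$$\|\Delta_k\nabla v\|_{L^q}\lesssim2^{k(3/q-1/2)}\|v\|^{2/q}\|\nabla v\|_{C^{1/2}}^{1-2/q},\qquad k\ge-1.$$
As $q>6$, summation yields $N\le C(1+N)^{1-2/q}$. So $N$ is bounded. Consequently $v$ and $\phi$ are bounded in $C^{1,1/2}$, and $\phi$ is Lipschitz in $(t,x)$.

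Let $T_*=\infty$. The values $v(t_n,x_n)$ and $\phi(t_n,x_n)$ differ by $O(r)$ from their means over the backward parabolic cylinder of radius $r$. For $v$ this is part of Lemma A.1. For fixed $r$ these means tend to zero by Lemma 2.7. Thus $\|(v,\phi)(t)\|_{L^\infty}\to0$, and interpolation concludes the proof. □

**Lemma 2.9.** *Under (a), $\|b(t)\|_{L^\infty}$ and $\Lambda(t)=\|\nabla u(t)\|_{L^\infty}$ are evanescent.*

*Proof.* By (H$_1$), the derivative of $P/\bar\mu$ with respect to $b$ is at least some $\kappa>0$. Also $\|g\|_{C^{1/4}}\lesssim\gamma_1$. Integrating (2.9) along a particle path gives
$$\|b(t)\|_{L^\infty}\lesssim\gamma_2(t):=e^{-\kappa t}+\int_0^te^{-\kappa(t-\tau)}\gamma_1(\tau)\,d\tau,$$
and $\gamma_2$ is evanescent.

Let $\Omega(t,r)=\sup_{|x-y|\le r}|b(t,x)-b(t,y)|$ and $W(\tau,t)=\int_\tau^t\Lambda$. Two paths at distance at most $r$ at time $t$ were at distance at most $re^{W(\tau,t)}$ at time $\tau$. Subtracting (2.9) along them, we find
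$$\Omega(t,r)\lesssim e^{-\kappa t}\min\{1,re^{W(0,t)}\}^{1/4}+\int_0^te^{-\kappa(t-\tau)}\gamma_1(\tau)\min\{1,re^{W(\tau,t)}\}^{1/4}d\tau.$$
Now $\int_0^1\min\{1,re^W\}^{1/4}\,dr/r=W+4$. By Fubini's theorem,
$$\int_0^1\Omega(t,r)\frac{dr}r\lesssim\gamma_2(t)+y(t),\qquad y(t):=\int_0^te^{-\kappa(t-\sigma)}\gamma_2(\sigma)\Lambda(\sigma)\,d\sigma.$$
The kernel of $\nabla^2(1-\Delta)^{-1}$ is the sum of a Dirac mass, an integrable function, and a Calderón–Zygmund kernel restricted to the unit ball. Hence
$$\|\nabla^2\phi\|_{L^\infty}\lesssim\|b\|_{L^\infty}+\int_0^1\Omega(t,r)\frac{dr}r.$$
Since $u=v-\nabla\phi$, it follows that $\Lambda\lesssim\gamma_1+\gamma_2+y$. Therefore
$$y'+\kappa y=\gamma_2\Lambda\le C\gamma_2(\gamma_1+\gamma_2+y).$$
This inequality is linear in $y$, so $y$ is bounded on bounded intervals. If $T_*=\infty$, then eventually $C\gamma_2\le\kappa/2$, and $y\to0$. Thus $y$ and $\Lambda$ are evanescent. □

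*Proof of Proposition 2.2.* The function $\Theta=\|b\|_{L^\infty}+\|\nabla(u,v)\|_{L^\infty}$ is evanescent, and $\|(b,v)\|$ is bounded. For $|\beta|=s$, (2.9) gives
$$\Big(\partial_t+u\cdot\nabla+\frac{p'(1)}{\bar\mu}\Big)\partial^\beta b=\partial^\beta g-[\partial^\beta,u]\cdot\nabla b-\bar\mu^{-1}\partial^\beta\big(P-p'(1)b\big).$$
By (A.1), the last two terms are bounded in $L^2$ by $C\Theta(\|D^sb\|+\|D^{s+1}u\|)$. Moreover,
$$\|D^{s+1}u\|\lesssim\|D^{s+1}v\|+\|D^sb\|,\qquad \|D^sg\|\lesssim\|D^{s+1}v\|+\|b\|_{s-2}.$$
Interpolating the lower-order term, we obtain
$$\frac d{dt}\|D^sb\|^2+c\|D^sb\|^2\le C\Theta\|D^sb\|^2+C\|D^{s+1}v\|^2+C.\tag{2.11}$$

For $|\beta|=s-1$, divide (2.8) by $\rho$, apply $\partial^\beta$ and test with $-L\partial^\beta v$. The commutator $[\partial^\beta,1/\rho]Lv$ consists of terms $D^k(1/\rho)D^{s-k}\nabla v$ with $1\le k\le s-1$. By (A.1), (2.7) and Young's inequality, for every $\epsilon>0$,
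$$\|[\partial^\beta,1/\rho]Lv\|\le\epsilon\|D^{s+1}v\|+C_\epsilon\Theta\|D^sb\|,$$
$$\|F/\rho\|_{s-1}\lesssim\|v\|_s+\|b\|_{s-1}\le\epsilon\big(\|D^{s+1}v\|+\|D^sb\|\big)+C_\epsilon.$$
Hence $A=\sum_{|\beta|=s-1}\langle-L\partial^\beta v,\partial^\beta v\rangle\sim\|D^sv\|^2$ satisfies
$$A'+c\|D^{s+1}v\|^2\le(\epsilon+C_\epsilon\Theta)\|D^sb\|^2+C_\epsilon.\tag{2.12}$$

Add a large multiple of (2.12) to (2.11), and then choose $\epsilon$ small. Since $A\lesssim1+\|D^{s+1}v\|^2$, we get a quantity $\mathcal G\sim\|D^s(b,v)\|^2$ with
$$\mathcal G'+c\,\mathcal G\le C\Theta\mathcal G+C.$$
As $\Theta$ is evanescent, $\mathcal G$ is bounded on $[0,T_*)$. Therefore $\sup_t\|U\|_s<\infty$ and $T_*=\infty$.

Lemmas 2.8 and 2.9 now give $\|U(t)\|_{L^\infty}\to0$, and interpolation gives $\|\nabla U(t)\|_{L^\infty}\to0$. In (2.3) with $\varepsilon=0$, use $\|\nabla\pi\|_{L^\infty}^2\le\epsilon\|\pi\|_s^2+C_\epsilon\|\pi\|^2$. For large $t$ this yields $\mathcal E'+\frac c2\mathcal D_s(V)\le C\|\nabla u\|^2$. By (2.10), $\|V\|_{X^s}<\infty$. □

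*Proof of Proposition 2.3.* We use Hoff's estimates [9], together with the smallness of the dissipation at late times as in [20]. Put
$$\dot u=u_t+u\cdot\nabla u,\qquad G=\bar\mu\operatorname{div}u-P,\qquad B=\|\sqrt\rho\,\dot u\|,$$
and let $\mathbb P$ be the Leray projector. From $\|f\|^2\le\|\sqrt\rho f\|^2+\|\rho-1\|\|f\|_{L^4}^2$ and $d\le3$ we get
$$\|f\|+\|f\|_{L^6}\lesssim\|\sqrt\rho f\|+\|\nabla f\|.\tag{2.13}$$
The momentum equation reads $\rho\dot u=\nabla G+\nu\Delta\mathbb Pu$. Let
$$y=1+\nu\|\nabla\mathbb Pu\|^2+\bar\mu^{-1}\|G\|^2\sim1+\|\nabla u\|^2.$$
Elliptic estimates give $\|\nabla G\|\lesssim B$ and $\|\nabla u\|_{L^6}\lesssim y^{1/2}+B$. Testing with $u_t$ and using (2.7), we obtain
$$\tfrac12y'+B^2=\langle\rho\dot u,u\cdot\nabla u\rangle-\bar\mu^{-1}\langle G,P_t\rangle\lesssim B\|u\|_{L^6}\|\nabla u\|_{L^3}+By^{1/2}+y.$$
Since $\|u\|_{L^6}\|\nabla u\|_{L^3}\lesssim y^{3/4}(y^{1/4}+B^{1/2})$, it follows that $y'+B^2\le Cy^3$.

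So there is $\tau_0>0$ such that $y$ stays below a fixed constant on $[t_0,t_0+\tau_0]$ whenever $\|\nabla u(t_0)\|\le1$. By (2.10), every interval $[t-\tau_0,t]$ with $t$ large contains such a $t_0$. As the solution is global, $y$ and $\int_t^{t+1}B^2$ are bounded on $[0,\infty)$.

Applying $\partial_t+\operatorname{div}(u\,\cdot)$ to the momentum equation gives
$$\rho(\partial_t+u\cdot\nabla)\dot u-L\dot u=\operatorname{div}\mathcal R,\qquad |\mathcal R|\lesssim|\nabla u|+|\nabla u|^2.$$
Hence
$$(B^2)'+c\|\nabla\dot u\|^2\lesssim\|\nabla u\|^2+\|\nabla u\|\|\nabla u\|_{L^6}^3\lesssim(1+B^2)^2.$$
The uniform Gronwall lemma bounds $B$, and then $\int_t^{t+1}\|\nabla\dot u\|^2$. Thus $u$ is bounded in $W^{1,6}\subset L^\infty$. By (2.13), $\int_t^{t+1}\|\nabla G\|_{L^6}^2$ is bounded too.

It remains to bound $\rho$ from below. By (2.7), $\phi$ is Lipschitz in $(t,x)$, so Lemma 2.7 gives $\|\phi(t)\|_{L^\infty}\to0$. Mollify $G=\bar\mu\operatorname{div}u-\bar\mu(1-\Delta)\phi$ and use Morrey's inequality to get
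$$\|G\|_{L^\infty}\le\epsilon\|\nabla G\|_{L^6}+C_\epsilon\big(\|\nabla u\|+\|\phi\|_{L^\infty}\big).$$
Therefore $\int_t^{t+1}\|G\|_{L^\infty}\to0$. With $c_0=p(1)-p(1/2)>0$, it follows that
$$\int_{t_1}^{t_2}\|G\|_{L^\infty}\,dt\le C+c_0(t_2-t_1)\qquad\text{for all }t_1<t_2.$$
Along a particle path, $\bar\mu\dot b=-P-G\ge c_0-\|G\|_{L^\infty}$ as long as $\rho\le1/2$. Hence $b\ge\min\{\log\frac12,\inf b_0\}-C/\bar\mu$. □

# 3 Proof of Theorem 1.2: Convergence Rate Estimates

Condition (a) does not involve $s$. By uniqueness and Proposition 2.2, $U_0\in H^r$ with $r\ge s$ therefore implies $\|V\|_{X^r}<\infty$.

*Proof of (ii).* Apply (2.6) with $\Xi=0$ and, if $\chi_0\in H^{m+1}$, with $\Xi=\chi_0$. In the first case note that $\|(0,e^{-t/\varepsilon}\chi_0)\|_{X^m}\lesssim\sqrt\varepsilon\|\chi_0\|_m$. If $m=s$, the last term of (2.6) is controlled by the estimate for $m=s-1$. This bounds $\|(Y,\tilde\chi)\|_{X^m}$. The remaining bound follows from (2.5) and
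$$\tilde\chi(t)=-\frac1\varepsilon\int_0^te^{-(t-\tau)/\varepsilon}(\mathbb Sw+\varepsilon\pi_t)(\tau)\,d\tau.\tag{3.1}$$
□

*Proof of (i).* We use the Bona–Smith argument [2]. Let $U_{0,N}$ be the Fourier truncation of $U_0$ to $|\xi|\le N$, and put $\tau_N=\|U_0-U_{0,N}\|_s$. Then $\tau_N\to0$ and $\|U_0-U_{0,N}\|_{s-1}\lesssim\tau_N/N$.

By Proposition 2.1 with $\varepsilon=0$, for large $N$ the corresponding solutions $V_N$ of (1.2) are global and uniformly bounded in $X^s$, with densities uniformly bounded below. They belong to $X^{s+2}$, and Lemma 2.5 gives $\|V_N\|_{X^{s+1}}\lesssim N$.

Apply (2.6) with background $V_N$ and $\Xi=0$, first for $m=s-1$ and then for $m=s$. We obtain
$$\limsup_{\varepsilon\to0}\|V^\varepsilon-V_N\|_{X^s}\lesssim\tau_N+N\cdot\frac{\tau_N}N.$$
The same argument with $\varepsilon=0$ gives $\|V-V_N\|_{X^s}\lesssim\tau_N$. Now let $N\to\infty$. □

*Proof of (iii).* Otherwise $\sup_t\|Y\|=o(\varepsilon)$ along a sequence $\varepsilon\to0$. Subtract the two momentum equations in conservative form. The uniform $L^\infty$ bounds give $\operatorname{div}\chi=o(\varepsilon)$ in distributions on $(0,\infty)\times\mathbb R^d$. By the stress equation,
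$$\varepsilon Lu_t=(1+\varepsilon\partial_t)\operatorname{div}\chi+Lw=o(\varepsilon).$$
Hence $Lu_t=0$, and so $u_t=0$. Then (2.10) forces $u=0$, and (1.2) forces $\rho=1$. This contradicts $U_0\neq0$. □

*Remark* 3.1. The norm $\|V\|_{X^{m+2}}$ in (2.6) cannot be replaced by $\|V\|_{X^{m+1}}$. Take $m=s-1$, a nonzero Schwartz vector field $\psi$, and for both systems the data
$$\rho_0=1,\qquad u_0=a\,\psi(x/\sqrt\varepsilon),\qquad \pi_0=-\mathbb Su_0,\qquad a=\kappa\varepsilon^{s/2-d/4}.$$
For small fixed $\kappa$, Proposition 2.1 around the constant state bounds both solutions in $X^s$. By the energy identity, the rescaled functions $a^{-1}(U^\varepsilon,\sqrt\varepsilon\pi^\varepsilon)(\varepsilon t,\sqrt\varepsilon x)$ and $a^{-1}U(\varepsilon t,\sqrt\varepsilon x)$ are bounded in $L^\infty_tL^2$. The weak limits of the two velocities solve $\tilde u_{tt}+\tilde u_t=L\tilde u$ and $\tilde u_t=L\tilde u$, respectively, with $\tilde u(0)=\psi$. They differ, since otherwise $L^2\psi=0$. Weak lower semicontinuity gives
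$$\sup_t\|D^{s-1}w\|\gtrsim a\,\varepsilon^{d/4-(s-1)/2}=\kappa\sqrt\varepsilon.$$

# 4 Proof of Theorem 1.3: Time Decay Estimates

At low frequencies we regard (1.1) as a forced Navier–Stokes system. Let $c_*^2=p'(1)$ and
$$W^\varepsilon=(\rho^\varepsilon-1,\ \rho^\varepsilon u^\varepsilon-\varepsilon\operatorname{div}\pi^\varepsilon),\qquad W=(\rho-1,\rho u).$$
Substituting the stress equation into the momentum equation gives
$$\partial_t\widehat W^\varepsilon=\mathcal A\widehat W^\varepsilon+\varepsilon\mathcal B\widehat\pi^\varepsilon+\mathcal C\widehat{N(U^\varepsilon)},\tag{4.1}$$
where
$$N(U)=\big(\rho u\otimes u+(P-c_*^2(\rho-1))I_d,\ (\rho-1)u\big).$$
The matrices $\mathcal A(\xi)$, $\mathcal B(\xi)$, $\mathcal C(\xi)$ are the symbols of
$$(a,n)\mapsto(-\operatorname{div}n,\,Ln-c_*^2\nabla a),\qquad \pi\mapsto(-\operatorname{div}\operatorname{div}\pi,\,L\operatorname{div}\pi),$$
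$$(N_1,N_2)\mapsto(0,\,-\operatorname{div}N_1-LN_2).$$
For $|\xi|\le1$ we have $|\mathcal B|\lesssim|\xi|^2$, $|\mathcal C|\lesssim|\xi|$, and the classical bound $|e^{t\mathcal A}|\lesssim e^{-c|\xi|^2t}$ for the linearized Navier–Stokes system [10]. We also note that
$$U^\varepsilon-W^\varepsilon=\big(0,\ \varepsilon\operatorname{div}\pi^\varepsilon-(\rho^\varepsilon-1)u^\varepsilon\big).\tag{4.2}$$

**Lemma 4.1.** *Let $\varepsilon\in[0,1]$, and let $V^\varepsilon$ be a global solution with $\inf\rho^\varepsilon>0$ and $\|V^\varepsilon\|_{X^s}<\infty$. Then $E_s(V^\varepsilon)\to0$ as $t\to\infty$.*

*Proof.* Since $U^\varepsilon$ is bounded in $L^2\cap L^\infty$ and $d\ge2$, we have
$$\|N(U^\varepsilon)\|^2\lesssim\|U^\varepsilon\|_{L^4}^4\lesssim\|\nabla U^\varepsilon\|^2.$$
For $|\xi|\le1$, the source in (4.1) is thus $|\xi|$ times a function $S\in L^2_{t,\xi}$. Its Duhamel integral is bounded by $C\|S(\cdot,\xi)\|_{L^2_t}$ and tends to zero for almost every $\xi$. By dominated convergence, $\|\widehat W^\varepsilon(t)\|_{L^2(|\xi|\le1)}\to0$.

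By (4.2), $E_s(V^\varepsilon)\lesssim\|\widehat W^\varepsilon\|_{L^2(|\xi|\le1)}^2+\mathcal D_s(V^\varepsilon)$. Hence $\liminf E_s(V^\varepsilon)=0$. Lemma 2.5 gives $\mathcal E'\lesssim\mathcal D_s(V^\varepsilon)\mathcal E$ with an integrable coefficient, so the limit is zero. □

From now on we assume the hypotheses of Theorem 1.3. For small $\varepsilon_1$ the data satisfy (1.3), and (1.4) gives
$$\|Z\|_{X^s}\lesssim\mathfrak e+\varepsilon.\tag{4.3}$$
For $t\ge T_0$ we use the scale $\ell^2=1+\delta(t-T_0)$, with $T_0$ chosen below. Plancherel's theorem gives
$$E_s(Z)\lesssim\ell^2\mathcal D_s(Z)+\int_{|\xi|\le1/\ell}|\widehat Y|^2d\xi.$$
Consequently, for $0\le n\le d+4$,
$$(\ell^n)'\mathcal F_s\le C\delta\ell^n\mathcal D_s(Z)+C\ell^{n-2}\int_{|\xi|\le1/\ell}|\widehat Y|^2d\xi.\tag{4.4}$$
We fix $\delta$ so small that Lemma 2.6 applies with $M=2$, and that the first term on the right of (4.4) is absorbed by a quarter of the dissipation. We require this at both regularities $s$ and $s+2$.

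**Lemma 4.2.** *There are $T_0$ and $\varepsilon_1$ such that, for $t\ge T_0$,*
$$E_s(V^\varepsilon)\le\min\{1,C\ell^{-d}\},\qquad \int_{T_0}^\infty\mathcal D_s(V^\varepsilon)\lesssim1,\qquad \int_{T_0}^t\ell^{d+2}\mathcal D_s(V^\varepsilon)\lesssim\ell^2.$$
*The same holds for $V$ with $s+2$ in place of $s$. Moreover, $|\widehat U^\varepsilon|+|\widehat U|\lesssim1$ for $|\xi|\le1$ and $t\ge0$.*

*Proof.* We treat $V^\varepsilon$; the proof for $V$ is the same with $\varepsilon=0$. For $|\xi|\le1$, the zero-mean condition gives
$$|\widehat W_0^\varepsilon-\widehat W_0|\lesssim(\mathfrak e+\varepsilon)|\xi|,\qquad \varepsilon|\widehat\pi_0^\varepsilon|\lesssim\mathfrak e+\varepsilon.\tag{4.5}$$
Let $\Gamma(t,\xi)=\sup_{\tau\le t}|\widehat U^\varepsilon(\tau,\xi)|$, which is finite for almost every $\xi$. The stress equation yields
$$|\widehat\pi^\varepsilon(t)|\le e^{-t/\varepsilon}|\widehat\pi_0^\varepsilon|+C|\xi|\Gamma.\tag{4.6}$$
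Use (4.1), (4.2), $\|N(U^\varepsilon)\|_{L^1}\lesssim\|U^\varepsilon\|^2$ and the Cauchy–Schwarz inequality in time. This gives
$$\Gamma\lesssim\varepsilon\Gamma+J^{1/2},\qquad J(t):=1+\int_0^t\|U^\varepsilon\|^4d\tau.$$
Hence $\Gamma^2\lesssim J$ for small $\varepsilon$.

Let $\kappa>0$ be small. By Lemma 4.1 and (4.3), we can choose $T_0$ and then $\varepsilon_1$ so that $E_s(V^\varepsilon)\le\kappa^2$ at time $T_0$. Lemma 2.6, with the constant state as background, gives
$$\mathcal F_s'+c\,\mathcal D_s(V^\varepsilon)\le C\mathcal D_s(V^\varepsilon)\mathcal F_s.$$
By a continuity argument, for $t\ge T_0$,
$$\mathcal F_s'+\tfrac c2\mathcal D_s(V^\varepsilon)\le0,\qquad \mathcal F_s+\int_{T_0}^t\mathcal D_s(V^\varepsilon)\lesssim\kappa^2.$$
Multiply the differential inequality by $\ell^{d+2}$, and use (4.4) and $\Gamma^2\lesssim J$. We obtain
$$\ell^{d+2}\mathcal F_s+\int_{T_0}^t\ell^{d+2}\mathcal D_s(V^\varepsilon)\le C\ell^2J(t),$$
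with $C$ independent of $\kappa$ and $T_0$.

In particular $J'\le C\kappa^2\ell^{-2}J$. Fix $\kappa$ with $C\kappa^2\le\delta/4$. Then $J\lesssim\ell^{1/2}$, and so $J'\lesssim\ell^{-2d}J^2\lesssim\ell^{-3}$. This is integrable in time. Thus $J$ is bounded, and the lemma follows. □

*Proof of Theorem 1.3.* Since $\ell^2\sim\langle t\rangle$, Lemma 4.2 gives (1.5). It also gives
$$\|N(U^\varepsilon)-N(U)\|_{L^1}\lesssim\langle t\rangle^{-d/4}\|Y\|.$$
Set $I(t)=\mathfrak e+\varepsilon+\int_0^t\langle\tau\rangle^{-d/4}\|Y\|\,d\tau$. Subtract the equations (4.1) for $W^\varepsilon$ and $W$, and use (4.2), (4.5) and (4.6). For $|\xi|\le1$ we find
$$|\widehat Y(t,\xi)|\lesssim|\xi|I(t)+\langle t\rangle^{-d/4}\|Y(t)\|.$$
Insert this in (2.4) and (4.4), with $m=s$ and $n=d+4$:
$$(\ell^{d+4}\mathcal F_s)'\lesssim\big(\mathcal D_s(V^\varepsilon)+\mathcal D_{s+2}(V)+\ell^{-2-2d}\big)\ell^{d+4}\mathcal F_s+\varepsilon^2\ell^{d+2}\mathcal D_{s+2}(V)+I^2.$$
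The coefficient in parentheses is integrable. Lemma 4.2, (4.3) and Gronwall's inequality give $\mathcal F_s\lesssim\ell^{-d-2}I^2$ for $t\ge T_0$. Hence $I'\lesssim\langle t\rangle^{-(d+1)/2}I$, and $I\lesssim\mathfrak e+\varepsilon$. Together with (4.3) on $[0,T_0]$, this proves (1.6). Estimate (1.7) follows from (3.1), (2.5), (1.5) and (1.6).

To prove (1.8), fix $\varepsilon$, the data, a unit vector $\omega$ and $\varrho>0$. We evaluate at $\xi=r\omega$, $r=\varrho/\sqrt t$, and let $t\to\infty$. The constants in $O(\cdot)$ and $o(\cdot)$ may depend on the fixed quantities. For $|\xi|\le 1$, the Fourier transforms involved are continuous in $\xi$ by (4.1), (4.2) and the stress equation.

The acoustic eigenvalues and left eigenvectors of $\mathcal A$ are
$$\Lambda_\pm=-\tfrac12\bar\mu r^2\pm ir\big(c_*^2-\tfrac14\bar\mu^2r^2\big)^{1/2},$$
$$l_\pm(a,n)=\omega\cdot n-\frac{ic_*^2r}{\Lambda_\pm}a=\omega\cdot n\mp c_*a+O(r|a|).$$
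Write $\mathbf m=(m_1,m_2)\in\mathbb R\times\mathbb R^d$ and $q_\pm=\omega\cdot m_2\mp c_*m_1$.

By (4.1) and Lemma 4.2, $\widehat W^\varepsilon(\tau)=e^{\tau\mathcal A}\widehat W_0^\varepsilon+O(r\log t)$ for $0\le\tau\le t$. Also $\widehat W_0^\varepsilon(\xi)\to\mathbf m$. Using (4.2), we obtain, uniformly for $0\le\tau\le t$,
$$\omega\cdot\widehat u^\varepsilon(\tau)=\tfrac12\big(q_+e^{\Lambda_+\tau}+q_-e^{\Lambda_-\tau}\big)+o(1)+O(\langle\tau\rangle^{-1}).$$
Next,
$$l_+\mathcal B\widehat\pi^\varepsilon=-c_*\xi^T\widehat\pi^\varepsilon\xi+O(r^3|\widehat\pi^\varepsilon|),\qquad \xi^T\widehat{\mathbb Su^\varepsilon}\,\xi=i\bar\mu r^3\,\omega\cdot\widehat u^\varepsilon.$$
Solving the stress equation and using $|\Lambda_\pm|=O(r)$, we get
$$l_+\mathcal B\widehat\pi^\varepsilon(\tau)=\tfrac i2c_*\bar\mu r^3\big(q_+e^{\Lambda_+\tau}+q_-e^{\Lambda_-\tau}\big)+o(r^3)+O\big(r^3\langle\tau\rangle^{-1}+r^2e^{-\tau/\varepsilon}\big).$$
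The factor $e^{-\Lambda_+\tau}$ is bounded on $[0,t]$, and $\int_0^te^{(\Lambda_--\Lambda_+)\tau}d\tau=O(1/r)$. Therefore
$$\int_0^te^{-\Lambda_+\tau}l_+\mathcal B\widehat\pi^\varepsilon\,d\tau=\tfrac i2c_*\bar\mu q_+\varrho^2r+o(r).$$

Duhamel's formula for $e^{-\Lambda_+t}l_+(\widehat W^\varepsilon-\widehat W)$ has two further terms. The initial term has an expansion of first order in $r$, by the moment conditions and $\chi_0\in L^1$. So does the nonlinear term, by dominated convergence, because $N(U^\varepsilon)-N(U)\in L^1((0,\infty)\times\mathbb R^d)$. Their sum is $r\beta(\omega)+o(r)$, where $\beta(\omega)$ does not depend on $\varrho$.

Finally, $\widehat Y-(\widehat W^\varepsilon-\widehat W)=o(r)$ at time $t$, by (4.2), (4.6) and (1.6). Thus
$$\lim_{t\to\infty}\sqrt t\,\big|l_+\widehat Y(t,\varrho\omega/\sqrt t)\big|=\varrho\,e^{-\bar\mu\varrho^2/2}\big|\beta(\omega)+\tfrac i2c_*\bar\mu\varepsilon q_+\varrho^2\big|.$$
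The functions $1$ and $\varrho^2$ are linearly independent in $L^2(\varrho^{2k+d+1}e^{-\bar\mu\varrho^2}d\varrho)$. Plancherel's theorem and Fatou's lemma therefore give
$$\liminf_{t\to\infty}t^{\frac d2+k+1}\|D^kY(t)\|^2\ge c\,\varepsilon^2\int_{S^{d-1}}|q_+|^2d\omega\ge c'\varepsilon^2|\mathbf m|^2.$$
The constants depend only on $d,k,\nu,\lambda,c_*$. This proves (1.8). □

# A Auxiliary lemmas

We use the Gagliardo–Nirenberg–Moser inequalities [14]. For $k\ge1$, $0\le i\le k$ and smooth $\Phi$,
$$
\begin{aligned}
\|D^if\,D^{k-i}g\|&\lesssim\big(\|f\|_{L^\infty}\|D^kg\|\big)^{1-i/k}\big(\|g\|_{L^\infty}\|D^kf\|\big)^{i/k},\\
\|D^k\Phi(f)\|&\le C(\|f\|_{L^\infty})\|D^kf\|.
\end{aligned}\tag{A.1}
$$
For $s>d/2+1$ and $\ell\ge1$ we also have
$$
\begin{aligned}
\|f\|_{L^\infty}&\lesssim\ell^{-d/2}\|f\|_{s-1,\ell},\\
\|fg\|_{m,\ell}&\lesssim\ell^{-d/2}\|f\|_{s-1,\ell}\|g\|_{m,\ell}\qquad(0\le m<s),\\
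\|fg\|_{s,\ell}&\lesssim\ell^{-d/2}\big(\|f\|_{s-1,\ell}\|g\|_{s,\ell}+\|f\|_{s,\ell}\|g\|_{s-1,\ell}\big),\\
\ell^{|\beta|}\|[\partial^\beta,f]g\|&\lesssim\ell^{1-d/2}\|\nabla f\|_{s-1,\ell}\|g\|_{|\beta|-1,\ell}\qquad(1\le|\beta|\le s).
\end{aligned}\tag{A.2}
$$
For $\ell=1$ these are the standard Sobolev product estimates. The general case follows by rescaling $x$.

In the next lemma, $Q_r=(t_0-r^2,t_0)\times B_r(x_0)$, and $[f]_r$ is the root mean square of $f$ over $Q_r$.

**Lemma A.1.** *Let $0<r_0\le1$. On $[t_0-r_0^2,t_0]\times\mathbb R^d$, suppose that*
$$K^{-1}\le\rho\le K,\qquad |u|\le K,\qquad \rho_t+\operatorname{div}(\rho u)=0,\qquad \rho v_t-Lv=F.$$
*Assume that $v,\nabla v$ are continuous and that $v_t,D^2v$ are locally square integrable. Put $N=\sup_t(\|v\|+\|F\|_{L^{4d}})$. Then, with $C=C(K,r_0)$,*
$$\|\nabla v(t_0)\|_{C^{1/2}}\le CN,\qquad \Big|v(t_0,x_0)-\frac1{|Q_r|}\int_{Q_r}v\Big|\le CNr^{3/2}\quad(0<r\le r_0).$$

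*Proof.* We take $(t_0,x_0)=(0,0)$. Affine functions below depend on $x$ only, and so solve the homogeneous system.

*Step 1: an interior estimate.* Let $\zeta$ be a cutoff vanishing near the parabolic boundary of $Q_{r'}$. Test the system with $\zeta^2v$. By the continuity equation, the term containing $\rho_t$ is bounded by $C\int|\nabla(\zeta^2|v|^2)|$. This controls $\zeta\nabla v$ in $L^2$. Then test the equation for $\zeta v$ with $(\zeta v)_t$, and use the ellipticity of $L$. For $r<r'$ we obtain
$$\|(v_t,\nabla v,D^2v)\|_{L^2(Q_r)}\le C(K,r,r')\|(v,F)\|_{L^2(Q_{r'})}.\tag{A.3}$$

*Step 2: time-independent density.* Suppose that $\rho=\rho(x)$, $F=0$ and $[v]_{3/4}\le C$. Difference quotients in time solve the same system. By (A.3), every $\partial_t^kv$ is bounded in $L^\infty_tL^2_x$ on smaller cylinders.

Now apply interior elliptic estimates to $L\partial_t^kv=\rho\,\partial_t^{k+1}v$. Local bounds for all $\partial_t^kv$ in $L^\infty_tL^q_x$ imply local bounds for all of them in $L^\infty_tW^{2,q}_x$. After finitely many Sobolev embeddings, $v$ and $v_t$ are bounded in $L^\infty_tC^{1,3/4}_x$ on $Q_{1/2}$. The first-order Taylor polynomial $l$ of $v(0,\cdot)$ at the origin thus satisfies
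$$[v-l]_\theta\le C_1\theta^{7/4},\qquad 0<\theta\le1/2.$$
Fix $\theta$ with $C_1\theta^{7/4}<\theta^{3/2}$.

*Step 3: compactness.* We claim that there is $\delta>0$ with the following property. For a solution on $Q_1$ with $|u|\le\delta$, $[F]_1\le\delta$ and $[v]_1\le1$, some affine $l$ satisfies $[v-l]_\theta\le\theta^{3/2}$.

Otherwise take counterexamples with $\delta=1/n$. By (A.3), along a subsequence $v_n\to v$ strongly in $L^2(Q_{3/4})$, the derivatives in (A.3) converge weakly, and $\rho_n\rightharpoonup\rho_*$ weak-$*$. Since $\rho_nu_n\to0$, the limit $\rho_*$ is independent of time. For every test function $\varphi$,
$$\int\rho_n\partial_tv_n\cdot\varphi=-\int\rho_nv_n\cdot\varphi_t-\int\rho_nu_n\cdot\nabla(v_n\cdot\varphi)\longrightarrow\int\rho_*v_t\cdot\varphi.$$
So $\rho_*v_t=Lv$. Step 2 and the strong convergence give a contradiction.

*Step 4: iteration.* Let $l_r$ be the affine function minimizing $[v-l]_r$, and let $a(r)$ be the minimum. Parabolic rescaling from $Q_r$ to $Q_1$ multiplies $u$ by $r$ and $F$ by $r^2$. Moreover, $r^2[F]_r\le CNr^{3/2}$. For $r\le\min\{r_0,\delta/K\}$, Step 3 applied to a multiple of $v-l_r$ gives
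$$a(\theta r)\le\theta^{3/2}\max\big\{a(r),\,CNr^{3/2}/\delta\big\}.$$
Hence $a(r)\le CNr^{3/2}$ for all $r\le r_0$. It follows that
$$|l_r(x_0)-l_{r/2}(x_0)|+r|\nabla l_r-\nabla l_{r/2}|\le CNr^{3/2}.$$
Here $l_r(x_0)$ is the mean of $v$ over $Q_r$, and $\nabla l_r$ is a weighted mean of $\nabla v$. By continuity they converge to $v(t_0,x_0)$ and $\nabla v(t_0,x_0)$ as $r\to0$. Summing over dyadic radii gives the second assertion, together with
$$|\nabla v(t_0,x_0)-\nabla l_r|\le CNr^{1/2}.$$
Taking $r=r_0$ bounds $\nabla v(t_0,x_0)$. For $|x-x_0|=r\le r_0/2$, the cylinder $Q_{2r}$ contains the cylinders of radius $r$ based at $x_0$ and at $x$. Comparing the three minimizers gives $|\nabla v(t_0,x)-\nabla v(t_0,x_0)|\le CNr^{1/2}$. □
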